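\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\g}{{\mathfrak g}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[Hodge structures of CM type]{Hodge structures of CM type as cohomology groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an effective rational Hodge structure of CM type and weight $k\ge 2$, with no summand whose only Hodge types are $(k,0)$ and $(0,k)$. The main theorem gives a smooth projective variety of dimension $k+1$ whose entire $k$th cohomology is $M$ when $k$ is odd, and is the sum of $M$ and a space of algebraic classes when $k$ is even. The last section uses this to construct varieties with irreducible cohomology and prescribed Hodge numbers, and threefolds with $h^{2,0}=1$ and complex multiplication by any given CM field.
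\end{abstract}
\maketitle

The construction problem asks which Hodge theoretic data are realized by smooth complex projective varieties \cite{simpson}. For the Hodge numbers of a single cohomology group, Schreieder \cite{schreieder} showed that every symmetric vector occurs, provided that in even weight the middle number is large enough. Nothing so simple can hold for the Hodge structures themselves, because Griffiths transversality rules out the very general point of most period domains. The natural class to consider first is that of Hodge structures of CM type, which are dense in every period domain. Abdulali \cite{abdulali} proved that any effective one is a summand of the cohomology of an abelian variety; summands with arbitrary Hodge numbers were also constructed by Arapura \cite{arapura}. By the recently announced Hodge conjecture for CM abelian varieties \cite{openai}, which we do not use, Abdulali's summand can be cut out by an algebraic correspondence. This produces a motive, however, and not a variety. The complementary summand is usually much larger than the one we want, and it can carry many holomorphic forms, which no birational modification will remove.

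Our purpose is to get rid of the complement. Let $M$ be an effective rational Hodge structure of CM type and weight $k\ge 2$. Assume that it has no nonzero summand whose only types are $(k,0)$ and $(0,k)$. We construct a smooth projective variety $X$ of dimension $k+1$ such that
$$H^k(X,\Q)\cong M\oplus A,$$
where $A$ is spanned by algebraic cycles (theorem~\ref{thm:main}). In particular, $H^k(X,\Q)\cong M$ when $k$ is odd. For instance, every CM field acts, with rank one, on the transcendental part of $H^2$ of a threefold with $h^{2,0}=1$. Fields of degree at most $20$ were realized on K3 surfaces by Taelman \cite{taelman}, and larger fields cannot be realized on any surface with $p_g=1$. The theorem falls short of a complete answer for CM type in two respects. We do not know how to treat the excluded summands in general, although a single Tate twist removes the exclusion. And in even weight we do not determine the least possible dimension of $A$.

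Here is the idea of the proof. We may assume that $M$ is irreducible and of rank one over a CM field $L$. Then $M$ is the top exterior power over $L$ of the first cohomology of an abelian variety. The abelian variety can be deformed while this exterior power stays constant, an observation that underlies the work of Weil \cite{weil}, Gross \cite{gross} and Deligne \cite{deligne}. On the total space of the family, monodromy eliminates the unwanted classes of the fibre, but the cohomology of the base brings in new ones. To remove these, we enlarge $L$ by a totally real field of high degree. The base becomes an irreducible quotient of a product of many symmetric domains, and so has no interesting cohomology in low degree. The price is that $M$ is replaced by a sum of many copies. These are permuted by the Galois group of the extension, which acts on the whole family, and dividing by it leaves exactly one.

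\section{Preliminaries on Hodge structures}

All varieties are complex, and all Hodge structures are rational. A Hodge structure is {\em effective} if its types $(a,b)$ satisfy $a,b\ge 0$. It is of {\em CM type} if it is polarizable and its Mumford-Tate group is a torus. We will call a nonzero Hodge structure of weight $k$ {\em extreme} if its only types are $(k,0)$ and $(0,k)$.

Let $L$ be a CM field, and let $p:\Hom(L,\C)\to \Z$ be a function with
$$p(\sigma)+p(\bar\sigma)=k.$$
We write $M(L,p)$ for the Hodge structure of weight $k$ on the vector space $L$ in which the summand of $L\otimes \C=\bigoplus_\sigma \C$ indexed by $\sigma$ has type $(p(\sigma),k-p(\sigma))$. The next lemma is standard, cf. \cite[Chap. V]{ggk}.

\begin{lemma}\label{lemma:cm}\-
\begin{enumerate}
\item[(a)] An irreducible Hodge structure of CM type and weight $k$ is isomorphic either to $\Q(-k/2)$ or to some $M(L,p)$.
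\item[(b)] If $p$ does not factor through restriction to a proper subfield of $L$, then $M(L,p)$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the Mumford-Tate group. Since $T(\Q)$ is Zariski dense in $T$, the sub Hodge structures are exactly the $T(\Q)$-stable subspaces.

In case (a), $T(\Q)$ generates a commutative algebra $L$ of endomorphisms of the Hodge structure, which acts irreducibly. So $L$ is a field, over which the structure has rank one. The polarization is preserved by $T$ up to scalars. Therefore $L$ is stable under the adjoint involution, which is positive, and so $L$ is totally real or CM. Each eigenline of $L$ has a pure type, and conjugate lines have conjugate types. If $L$ is CM this gives the function $p$. If $L$ is totally real, all types are $(k/2,k/2)$, and irreducibility forces $L=\Q$.

In case (b), we have $T(\Q)\subseteq L^*$. Let $L_0\subseteq L$ be the subfield it generates. Then $T(\R)\subseteq (L_0\otimes \R)^*$, so $p(\sigma)$ depends only on $\sigma|_{L_0}$. Hence $L_0=L$, and any sub Hodge structure is an $L$-subspace.
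\end{proof}

We also need a small piece of classical invariant theory.

\begin{lemma}\label{lemma:inv}
Let $U$ be a complex vector space of dimension $k\ge 2$, and let $\theta\in U\otimes U^*$ be a nonzero $SL(U)$-invariant tensor. The $SL(U)$-invariants of $\wedge^*(U\oplus U^*)$ have a basis consisting of $1,\theta,\ldots,\theta^k$ together with generators of $\wedge^kU$ and $\wedge^kU^*$.
\end{lemma}

\begin{proof}
The representations $\wedge^aU$, for $0\le a\le k$, are irreducible. They are pairwise nonisomorphic, except that $\wedge^0U\cong\wedge^kU$. By Schur's lemma, $\wedge^aU\otimes\wedge^bU^*$ has a line of invariants if $a=b$ or $\{a,b\}=\{0,k\}$, and no invariants otherwise. When $a=b$, this line contains $\theta^a\ne 0$.
\end{proof}

\section{Cohomology of unitary families}

Throughout this section we fix $L$, $k$ and $p$ as above. We assume that $0\le p(\sigma)\le k$ for all $\sigma$, and that
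\begin{equation}\label{eq:inner}
0<p(\sigma)<k\quad\text{for at least one }\sigma.
\end{equation}
In other words, $M(L,p)$ is effective and not extreme.

Choose a prime $\ell\ge 2k+5$ which is unramified in $L$. The totally real Galois field $F=\Q(\cos(2\pi/\ell))$ is totally ramified at $\ell$, so it is linearly disjoint from $L$. Thus $E=LF$ is a CM field, and
$$\Delta=\Gal(E/L)$$
has order $(\ell-1)/2\ge k+2$. Let $L^+$ and $E^+$ denote the maximal totally real subfields. For an embedding $\tau:E\to\C$, set $p(\tau)=p(\tau|_L)$.

Pick $\xi\in L$ with $\bar\xi=-\xi\ne 0$, and let $\Phi$ be the set of embeddings $\tau$ of $E$ for which $\tau(\xi)$ has positive imaginary part. By weak approximation, there are nonzero $a_1,\ldots,a_k\in L^+$ such that, for each $\tau\in\Phi$, exactly $p(\tau)$ of the numbers $\tau(a_i)$ are positive. On $W=E^k$ we define
$$h(x,y)=\sum a_ix_i\bar y_i,\qquad \psi(x,y)=\Tr_{E/\Q}(\xi h(x,y)).$$
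Then $\psi$ is a symplectic form. After multiplying $\xi$ by a positive integer, it is integral on the lattice $\Lambda=\OO_E^k$. Since $\xi$ and the $a_i$ lie in $L$, the coordinatewise action of $\Delta$ on $W$ preserves both $\psi$ and $\Lambda$.

Let $G$ be the restriction of scalars of $SU(h)$ from $E^+$ to $\Q$. We have
$$W\otimes\R=\bigoplus_{\tau\in\Phi}W_\tau,\qquad G(\R)=\prod_{\tau\in\Phi}G_\tau,$$
where $W_\tau=\C^k$ and $G_\tau\cong SU(p(\tau),k-p(\tau))$. Let $s$ be the number of noncompact factors. By \eqref{eq:inner},
\begin{equation}\label{eq:s}
s\ge|\Delta|\ge k+2.
\end{equation}

Let $D$ be the set of $E$-linear complex structures $J$ on $W\otimes \R$ which preserve $\psi$ and satisfy $\psi(x,Jx)>0$ for $x\ne0$. Such a $J$ acts by $\sqrt{-1}$ on a maximal positive subspace of each $W_\tau$, and by $-\sqrt{-1}$ on its orthogonal complement. So $D$ is the Hermitian symmetric domain of $G(\R)$, embedded in the Siegel space of $\psi$. Let
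$$\Gamma=\{\gamma\in G(\Q)\mid (\gamma-1)\Lambda\subseteq 3\Lambda\},$$
and form the family of abelian varieties
$$f:\A=(\Gamma\ltimes\Lambda)\backslash\bigl(D\times (W\otimes\R)\bigr)\longrightarrow S=\Gamma\backslash D.$$
We will use the following facts about it.

\begin{enumerate}
\item[(S1)] $S$ is a smooth Zariski open subset of its Baily-Borel compactification $S^*$, which is projective \cite{bb}. The boundary $S^*-S$ is empty or has codimension at least $s$. Indeed, a rational boundary component comes from a nonzero isotropic $E$-subspace of $W$, and this lowers the dimension of every factor of $D$.

\item[(S2)] The family $\A$ is pulled back from a Siegel modular variety of level $3$, under a map which is algebraic by \cite{borel}. So $\A$ is a smooth quasiprojective variety, and $f$ is smooth and projective.

\item[(S3)] The group $\Delta\subset Sp(\Lambda,\psi)$ normalizes $E$ and $\Gamma$, so it acts on $\A$ and $S$ by $\delta(J,w)=(\delta J\delta^{-1},\delta w)$. The action on $S$ extends to $S^*$, because $\Delta$ acts on the ring of automorphic forms. The action on $\A$ is algebraic, because $Sp(\Lambda,\psi)$ acts algebraically on the universal family in (S2).
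\end{enumerate}

We compute the cohomology of $\A$ by the method of Kuga \cite{kuga}. The first step is a vanishing theorem of a type that goes back to Matsushima and Shimura \cite{ms}; compare \cite[Chap. VII]{bw}. We give the proof because $G(\R)$ may have compact factors and $S$ need not be compact. A representation of $G$ will be identified with the local system that it defines on $S$.

\begin{lemma}\label{lemma:van}
Let $U$ be a finite dimensional rational representation of $G$, and let $i<s$. Then the inclusion $U^G\subseteq U$ induces an isomorphism
$$H^i(S,\Q)\otimes U^G\cong H^i(S,U).$$
Moreover, $H^i(S,\C)$ is spanned by the classes of $G(\R)$-invariant forms on $D$.
\end{lemma}

\begin{proof}
After extending scalars and decomposing, we can assume that $U=\bigotimes U_\tau$ is an irreducible complex representation. Let $\g$ be the Lie algebra of $G(\R)$, and let $K=\prod K_\tau$ be a maximal compact subgroup. For $i<s$ we have
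\begin{equation}\label{eq:mats}
H^i(S,U)\cong\bigoplus_\pi H^i(\g,K;\pi\otimes U),
\end{equation}
where $\pi$ runs, with multiplicity, over the irreducible summands of the discrete spectrum of $L^2(\Gamma\backslash G(\R))$. When $S$ is compact, this is Matsushima's formula \cite[Chap. VII]{bw}. Otherwise $G(\R)$ has no compact factors, and the right side is the $L^2$ cohomology of $S$ by Borel and Casselman \cite{bc}. This is the intersection cohomology $IH^i(S^*,U)$ by the theorem of Looijenga \cite{looijenga} and Saper-Stern \cite{ss}. Restriction identifies it with $H^i(S,U)$, since by (S1) the degree $i$ is less than the codimension of the boundary.

Write $\pi=\bigotimes\pi_\tau$. If $\pi_\tau$ is infinite dimensional, then
$$H^0(\g_\tau,K_\tau;\pi_\tau\otimes U_\tau)=\Hom_{\g_\tau,K_\tau}(U_\tau^*,\pi_\tau)=0.$$
If this holds for all $s$ noncompact factors, the K\"unneth formula shows that $\pi$ contributes nothing in degrees less than $s$.

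So we may suppose that $\pi_\tau$ is finite dimensional for some noncompact $G_\tau$. Being unitary, it is trivial. The smooth vectors of $\pi$ are then functions on $G(\R)$ which are left invariant under $\Gamma$ and under the normal subgroup $G_\tau$. The group $SU(h)$ is simply connected and absolutely almost simple over $E^+$, so $\Gamma G_\tau$ is dense in $G(\R)$ by strong approximation \cite[thm 7.12]{pr}. Therefore $\pi$ is the space of constant functions. Its contribution $H^i(\g,K;U)$ vanishes for nontrivial $U$ by Wigner's lemma \cite[Chap. I]{bw}. For trivial $U$, it is the space of invariant $i$-forms on $D$.
\end{proof}

\begin{cor}\label{cor:chern}
For $i<s$, $H^i(S,\Q)$ is spanned by monomials in the Chern classes of holomorphic vector bundles.
\end{cor}

\begin{proof}
The algebra of invariant forms on $D$ is the cohomology ring of the compact dual, which is a product of Grassmannians. This ring is generated by the Chern classes of the tautological bundles. Up to sign, these correspond to the invariant Chern forms of the same bundles on $D$ \cite{hirz}, and these bundles descend to $S$.
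\end{proof}

We turn to the fibres. Let $V=\Hom_\Q(W,\Q)$, so that $R^bf_*\Q=\wedge^bV$. We have
$$V\otimes\C=\bigoplus_{\tau:E\to\C}V_\tau,$$
where $V_\tau$ is the $k$ dimensional space of $\tau$-linear maps $W\to\C$. The description of $J$ shows that on every fibre
\begin{equation}\label{eq:sig}
\dim V_\tau^{1,0}=p(\tau),\qquad \dim V_\tau^{0,1}=k-p(\tau).
\end{equation}
There are two evident spaces of $G$-invariant alternating forms on $W$:
\begin{align*}
\Theta&=\{\psi(ax,y)\mid a\in E^+\}\subset\wedge^2V,\\
N&=\{\Tr_{E/\Q}(e\det(x_1,\ldots,x_k))\mid e\in E\}\subset\wedge^kV.
\end{align*}

\begin{lemma}\label{lemma:fibre}\-
\begin{enumerate}
\item[(a)] Let $Q^*\subset\wedge^*V$ be the subalgebra generated by $\Theta$. Then $(\wedge^bV)^G=Q^b$ for $b<k$, and $(\wedge^kV)^G=Q^k\oplus N$.
\item[(b)] On every fibre, $\Theta$ has type $(1,1)$. Both $\Theta$ and $N$ are stable under $\Delta$, and $N^\Delta$ is a sub Hodge structure isomorphic to $M(L,p)$.
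\end{enumerate}
\end{lemma}

\begin{proof}
We can write
$$\psi(ax,y)=\sum_{\tau\in\Phi}\tau(a)\theta_\tau(x,y),\qquad
\Tr_{E/\Q}(e\det)=\sum_{\tau:E\to\C}\tau(e)d_\tau,$$
where $\theta_\tau\in V_\tau\otimes V_{\bar\tau}$ is nondegenerate and $d_\tau=\tau\circ\det$ generates $\wedge^kV_\tau$. Thus the $\theta_\tau$ form a basis of $\Theta\otimes\C$, and the $d_\tau$ form a basis of $N\otimes\C$. Now $G(\C)=\prod_{\tau\in\Phi}SL(V_\tau)$, and $\theta_\tau$ identifies $V_{\bar\tau}$ with $V_\tau^*$. Hence
$$(\wedge^*V)^G\otimes\C=\bigotimes_{\tau\in\Phi}\bigl(\wedge^*(V_\tau\oplus V_\tau^*)\bigr)^{SL(V_\tau)}.$$
By lemma~\ref{lemma:inv}, the part of degree at most $k$ has a basis consisting of the $d_\tau$ and of monomials in the $\theta_\tau$. This proves (a).

The forms in $\Theta$ are $J$-invariant, so they have type $(1,1)$. Pull back by $\delta\in\Delta$ replaces the parameters $a$ and $e$ by $\delta^{-1}(a)$ and $\delta^{-1}(e)$. So $N^\Delta$ is the image of $L$ under the injection $e\mapsto\Tr_{E/\Q}(e\det)$. The complexification of this map takes the $\sigma$-eigenline of $L\otimes\C$ to the line spanned by
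$$\sum_{\tau|_L=\sigma}d_\tau.$$
By \eqref{eq:sig}, every term has type $(p(\sigma),k-p(\sigma))$. This proves (b).
\end{proof}

An element of $(\wedge^bV)^G$ is a constant form on $W\otimes\R$ whose pull back to $D\times(W\otimes\R)$ descends to a closed form on $\A$. We use this to regard $(\wedge^*V)^G$ as a subalgebra of $H^*(\A,\Q)$. This inclusion is compatible with $\Delta$. Let $R^*\subseteq H^*(\A,\Q)$ be the subalgebra generated by $\Theta$ and $f^*H^*(S,\Q)$.

\begin{prop}\label{prop:HA}
We have $H^j(\A,\Q)=R^j$ for $j<k$, and
$$H^k(\A,\Q)^\Delta=(R^k)^\Delta\oplus N^\Delta.$$
The last summand is a sub mixed Hodge structure of $H^k(\A,\Q)$ isomorphic to $M(L,p)$.
\end{prop}

\begin{proof}
We use Lieberman's trick. Multiplication by $2$ on the fibres acts on $R^bf_*\Q$ by $2^b$. So the Leray spectral sequence degenerates, and
$$H^j(\A,\Q)=\bigoplus_{a+b=j}H^a(S,\wedge^bV)$$
is the decomposition into eigenspaces. In particular, the summands are sub mixed Hodge structures. The summand with $a=0$ is the copy of $(\wedge^bV)^G$ just described. The spectral sequence is multiplicative, so lemma~\ref{lemma:van} and \eqref{eq:s} show that cup product gives an isomorphism
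$$\bigoplus_{a+b=j}H^a(S,\Q)\otimes(\wedge^bV)^G\cong H^j(\A,\Q)$$
for $j\le k$. By lemma~\ref{lemma:fibre} (a), the right side is $R^j$ when $j<k$, and $R^k\oplus N$ when $j=k$. Both summands are stable under $\Delta$.

Finally, restriction to a fibre is a morphism of mixed Hodge structures which is injective on $(\wedge^kV)^G$. It therefore identifies the structure on this space with the one considered in lemma~\ref{lemma:fibre} (b).
\end{proof}

\section{Projective realizations}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $M$ be an effective Hodge structure of CM type and weight $k\ge2$, with no extreme summand. Then there is a smooth connected projective variety $X$ of dimension $k+1$ such that
\begin{enumerate}
\item[(a)] $H^j(X,\Q)$ is spanned by algebraic cycles for $j<k$, and
\item[(b)] $H^k(X,\Q)\cong M\oplus A$ as Hodge structures, where $A$ is spanned by algebraic cycles.
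\end{enumerate}
In particular, $H^k(X,\Q)\cong M$ if $k$ is odd.
\end{thm}

The quotient $\A/\Delta$ has the right cohomology, but it may be singular or noncompact. Both defects can be repaired at once by a variant of the Godeaux-Serre construction \cite{serre}. We need the Lefschetz theorem in the following form \cite[part II, thm 1.2]{gm}: if $B$ is a general linear section, of positive dimension, of a smooth connected locally closed subvariety $B^\circ$ of projective space, then $\pi_i(B)\to\pi_i(B^\circ)$ is bijective for $i<\dim B$ and surjective for $i=\dim B$.

\begin{prop}\label{prop:proj}
If $M=M(L,p)$ is effective and not extreme, there is a smooth connected projective variety of dimension at least $k+1$ which satisfies (a) and (b).
\end{prop}

\begin{proof}
We keep the notation of section 2. Let $P$ be the projective space of the sum of $k+2$ copies of the regular representation of $\Delta$. Each eigenspace of a nontrivial element has codimension at least $k+2$. So the same is true of $P-P^\circ$, where $P^\circ$ is the locus on which $\Delta$ acts freely. It follows that in degrees at most $k$, the cohomology of $P^\circ$ agrees with that of $P$. It is spanned there by powers of the hyperplane class $\eta$, and $\Delta$ acts trivially on it.

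Consider the smooth projective morphism
$$X^\circ=(\A\times P^\circ)/\Delta\longrightarrow B^\circ=(S\times P^\circ)/\Delta$$
of smooth quasiprojective varieties. By (S1) and \eqref{eq:s}, $B^\circ$ is an open subset of the projective variety $(S^*\times P)/\Delta$ whose complement has codimension at least $k+2$. Embed the latter variety in projective space, and let $B$ be a general linear section of dimension $k+1$. Then $B$ misses the complement, so it is a smooth connected projective subvariety of $B^\circ$. Its preimage $X\subset X^\circ$ is therefore smooth, connected and projective.

The pair $(B^\circ,B)$ is $(k+1)$-connected by the Lefschetz theorem. Since $X^\circ\to B^\circ$ is a topological fibre bundle, the same holds for $(X^\circ,X)$. For $j\le k$, we obtain isomorphisms of mixed Hodge structures
$$H^j(X,\Q)\cong H^j(X^\circ,\Q)\cong\bigoplus_{i\ge0}H^{j-2i}(\A,\Q)^\Delta\,\eta^i.$$
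By proposition~\ref{prop:HA}, the right side is the sum of the spaces $(R^{j-2i})^\Delta\eta^i$, together with $N^\Delta\cong M$ when $j=k$.

It remains to see that the classes in $(R^{j-2i})^\Delta\eta^i$ are algebraic on $X$. It is enough to check this on the finite \'etale cover $\tilde X\subset\A\times P^\circ$ of $X$, since we can push forward and divide by the degree. By corollary~\ref{cor:chern}, the pulled back classes are polynomials in $\eta$, in Chern classes of holomorphic vector bundles, and in restrictions of classes in $\Theta$. As $\tilde X$ is projective, the bundles are algebraic. The space $\Theta\subset H^2(\A,\Q)$ is a sub Hodge structure of type $(1,1)$, by restriction to a fibre as in the proof of proposition~\ref{prop:HA}. So its image in $H^2(\tilde X,\Q)$ is spanned by divisors, by the Lefschetz $(1,1)$ theorem.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
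If $M=0$, take $X=\PP^{k+1}$. Otherwise write $M$ as a sum of irreducible Hodge structures $M_i$. By lemma~\ref{lemma:cm} (a), each $M_i$ is either $\Q(-k/2)$ or a nonextreme effective $M(L,p)$. Let $X_i=\PP^{k+1}$ in the first case, and let $X_i$ be given by proposition~\ref{prop:proj} in the second. By the K\"unneth formula, the cohomology of $\prod X_i$ in degrees at most $k$ is the sum of the groups $H^k(X_i,\Q)$ and of products of groups of lower degree. These products are spanned by algebraic cycles. So $\prod X_i$ satisfies (a) and (b). By the weak Lefschetz theorem, so does a general linear section of dimension $k+1$.
\end{proof}

\begin{cor}
If $M$ is as in theorem~\ref{thm:main} and $k$ is even, then $M\oplus\Q(-k/2)^r$ is the $k$th cohomology of a smooth projective variety for all sufficiently large $r$.
\end{cor}

\begin{proof}
Blowing up a point of $X$ adds one copy of $\Q(-k/2)$.
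\end{proof}

After a twist, no assumption on the summands is needed.

\begin{cor}
Let $M$ be any effective Hodge structure of CM type and weight $k$. Up to a summand spanned by algebraic cycles, $M(-1)$ is the cohomology in degree $k+2$ of a smooth projective variety, and $M(-2)$ is the cohomology in degree $k+4$ of a smooth projective rational variety.
\end{cor}

\begin{proof}
The type $(k+2,0)$ does not occur in $M(-1)$, so the theorem applies to it. Embed the resulting variety $X$ in $\PP^n$ with codimension $c\ge2$. The cohomology of the blow up of $\PP^n$ along $X$, in degree $k+4$, is
$$H^{k+4}(\PP^n,\Q)\oplus\bigoplus_{i=1}^{c-1}H^{k+4-2i}(X,\Q)(-i).$$
By (a) and (b), this is the sum of $M(-2)$ and a space of algebraic classes.
\end{proof}

\section{Irreducible examples}

By choosing the field suitably, we can prescribe the Hodge numbers of a cohomology group and make it irreducible at the same time.

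\begin{lemma}\label{lemma:field}
For each $n\ge1$, there is a CM field of degree $2n$ with no proper CM subfield.
\end{lemma}

\begin{proof}
Choose a totally real field $L^+$ of degree $n$, and a prime $q$ which splits completely in it. Let $a\in L^+$ be totally positive, with valuation $1$ at one prime over $q$ and valuation $0$ at the others. Set $L=L^+(\sqrt{-a})$. A CM subfield has the form $L_0^+(\sqrt{-a_0})$, where $a_0\in L_0^+\subseteq L^+$ and $a/a_0$ is a square in $L^+$. The parity of the valuation of $a$ is therefore the same at all of the $[L^+:L_0^+]$ primes which lie over a given prime of $L_0^+$ dividing $q$. This forces $L_0^+=L^+$.
\end{proof}

\begin{thm}\label{thm:irred}
Let $k\ge2$, and let $h^{a,k-a}=h^{k-a,a}$, for $0\le a\le k$, be nonnegative integers with even sum. Suppose that $h^{a,k-a}\ne0$ for some $a\notin\{0,k\}$, and also for some $a\ne k/2$. Then there is a smooth projective variety $X$ such that $H^k(X,\Q)$ is the sum of a space of algebraic classes and an irreducible Hodge structure with these Hodge numbers. When $k$ is odd, $H^k(X,\Q)$ is itself irreducible with these Hodge numbers.
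\end{thm}

\begin{proof}
Take $L$ as in lemma~\ref{lemma:field}, of degree $\sum h^{a,k-a}$. If $k$ is even, then $h^{k/2,k/2}$ is even. So in all cases there is a function $p$, with $p(\sigma)+p(\bar\sigma)=k$, which takes each value $a$ exactly $h^{a,k-a}$ times. Every proper subfield of $L$ is totally real. If $p$ factored through one of them, we would have $p(\sigma)=p(\bar\sigma)=k/2$ for all $\sigma$, contrary to our assumption. Thus $M(L,p)$ is irreducible by lemma~\ref{lemma:cm} (b). It is not extreme, so proposition~\ref{prop:proj} applies.
\end{proof}

For Hodge structures of K3 type, the exceptional case is easily dealt with, and we get a complete answer. By the transcendental part of $H^2$, we mean its quotient by the span of the divisor classes.

\begin{thm}\label{thm:K3}
Every irreducible effective Hodge structure $M$ of CM type and weight $2$ with $h^{2,0}=1$ is the transcendental part of $H^2(X,\Q)$ for a smooth projective threefold $X$. Every CM field occurs as the endomorphism algebra of such a transcendental part.
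\end{thm}

\begin{proof}
Write $M=M(L,p)$. If $[L:\Q]>2$, then $h^{1,1}(M)\ne0$, and we take a general three dimensional linear section of the variety in proposition~\ref{prop:proj}. If $L$ is imaginary quadratic, we take $X=C\times C\times\PP^1$, where $C$ is an elliptic curve with complex multiplication by $L$.

Given any CM field $L$, fix an embedding $\sigma_0$. Set $p(\sigma_0)=2$, $p(\bar\sigma_0)=0$ and $p=1$ elsewhere. The value $2$ is taken only once, so $p$ does not factor through a proper subfield. By the proof of lemma~\ref{lemma:cm} (b), $M(L,p)$ is irreducible and its Mumford-Tate group generates $L$. Its endomorphism algebra is the commutant of $L$, which is $L$ itself. The construction above applies to this structure.
\end{proof}

\begin{remark}
The dimension $k+1$ in theorem~\ref{thm:main} cannot be lowered in general. For a minimal surface with $p_g=1$, Noether's formula gives $b_2=22-8q-K^2\le22$. So the structures of theorem~\ref{thm:K3} with $[L:\Q]>20$ are not the transcendental part of $H^2$ of any surface.
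\end{remark}

\begin{remark}
When $M(L,p)$ is extreme, the form $h$ is definite at every place. Then $S$ is a point, and the method gives nothing. Some of these structures are realized in other ways: by abelian varieties when $k=1$, by squares of elliptic curves when $k=2$ and $L$ is quadratic, and by the Calabi-Yau manifolds of Cynk and Hulek \cite{ch} when $L=\Q(\sqrt{-1})$ or $\Q(\sqrt{-3})$. We do not know whether all of them occur.
\end{remark}

\end{document}
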